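\documentclass[conference,a4paper]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{The Exact Dimension of Binary Locally Repairable Codes with Distance Five and Six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest dimension of a binary linear locally repairable code (LRC) with distance $d\in\{5,6\}$ is determined exactly, for every locality $r\ge2$ and every sufficiently large length $n$. No assumption is made on the repair groups. When $r+1$ divides $n$, the answer is the sphere-packing bound of Wang, Zhang and Lin, except at an explicit sparse set of lengths where it is one less. At other lengths, overlapping repair groups can be strictly better than disjoint ones. For unrestricted codes, the sphere-packing bound for disjoint groups is shown to survive the removal of both linearity and disjointness, for all distances up to $c_rn$. For $d\in\{5,6\}$ it gives the largest size of a binary LRC up to a factor $1+o(1)$.
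\end{abstract}

\section{Introduction}
A code has locality $r$ if each coordinate is a function of at most $r$ other coordinates. Such locally repairable codes (LRCs) allow a storage system to rebuild a failed node cheaply, and the basic problem is to find the largest dimension $k$ for given length $n$, distance $d$ and locality $r$. The Singleton-like bound
\begin{equation*}
d\le n-k-\lceil k/r\rceil+2
\end{equation*}
of \cite{GHSY} is attained over large fields \cite{TB}, but seldom over $\F_2$. The bound of Cadambe and Mazumdar \cite{CM} takes the alphabet into account, in terms of the unknown optimal dimensions of ordinary codes.

Explicit bounds for binary LRCs come from sphere packing. Goparaju and Calderbank \cite{GC} used it for $r=2$. Wang, Zhang and Lin \cite{WZL,WZL2} treated every $r$ by packing balls inside the space cut out by the local parity checks. For linear codes with disjoint repair groups of size $r+1$ they obtained
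\begin{equation}\label{eqA}
k\le \frac{rn}{r+1}-\log B_{n/(r+1)}\bigl(\lfloor (d-1)/2\rfloor\bigr),
\end{equation}
where $B_j(\rho)$ counts the words of weight at most $\rho$ in a product of $j$ even-weight codes of length $r+1$. (Logarithms are binary.) For linear codes with arbitrary groups, $d\ge5$ and $n\ge5(r+1)(r+2)$, they proved
\begin{equation}\label{eqB}
k\le \frac{rn}{r+1}-\log\Bigl(1+\frac{rn}{2}\Bigr),
\end{equation}
and they constructed codes with $d\ge6$ that attain the integer part of \eqref{eqB} when $r$ is a power of two.

Many optimal families have been found since. Ma and Ge \cite{MG} used partial spreads, and settled almost all parameters with disjoint groups for $r\in\{2,3\}$. Further families appear in \cite{ZTYL,FS,JF}. On the converse side, Roth \cite{Roth} gave asymptotic bounds for codes with linear recovery functions, which are weaker when the groups may overlap. Linear programming bounds for nonlinear LRCs with general recovery sets are developed in \cite{LWX,KX}.

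To our knowledge, two questions have remained open. For general $r$, the constructions cover only part of the lengths, so the optimal dimension is unknown even at $d=5,6$. For larger $d$, it is unknown whether overlapping groups or nonlinear repair can beat \eqref{eqA}. We answer the first question for all large $n$, and the second for all $d\le c_rn$.

\subsection{Main Idea and Contribution}
First, we determine the optimal dimension for $d\in\{5,6\}$ (Theorem~\ref{thmMain}). Write $l=\lceil n/(r+1)\rceil$ and $s=l(r+1)-n$. Put $\sigma=2s$ if $d=5$, and $\sigma=\lfloor 3s/2\rfloor$ if $d=6$. For every $r\ge2$ and all large $n$, the answer is
\begin{equation}\label{eqMain}
k=n-l-\Bigl\lceil\log\Bigl(1+l\binom{r+1}{2}-r\sigma\Bigr)\Bigr\rceil ,
\end{equation}
except at the lengths listed in Definition~\ref{defExc}, where it is one less.

A code with $m$ global parity checks needs distinct nonzero syndromes for all pairs of coordinates inside its repair groups. Constructions from spreads reserve a subspace for each group, and in general they leave part of it unused. We show that nothing has to be wasted. The set $\F_2^m\setminus\{0\}$, with any bounded set removed, splits into the difference sets of $(r+1)$-tuples whenever two obvious necessary conditions hold (Theorem~\ref{thmDec}).

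Second, we prove that \eqref{eqA} holds for all binary codes with locality $r$ and $d\le c_rn$, whether or not the code and its repair functions are linear (Theorem~\ref{thmAll}). Each departure from disjoint parity checks costs a fixed amount of redundancy, and it shrinks the ball by less than that.

Together these results show that the largest size of an unrestricted binary LRC with $d\in\{5,6\}$ is $(1+o(1))2^{n-l+1}/(rn)$ (Theorem~\ref{thmNon}).

\subsection{Organization}
Section II proves the bound for unrestricted codes. Section III gives the sharp bound for linear codes. Section IV proves the decomposition theorem, Section V constructs the codes, and Section VI concludes.

\section{Covers by Repair Groups}
Fix $r\ge2$. Throughout,
\begin{equation*}
N=r+1,\quad K=\binom N2,\quad l=\Bigl\lceil \frac nN\Bigr\rceil,\quad s=lN-n,
\end{equation*}
so $0\le s\le r$. ``Large'' means larger than a constant depending on $r$, unless stated otherwise. We set $B_j(\rho)=1$ for $j\le0$. Note that $B_j(2)=1+jK$ for $j\ge0$.

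A \emph{cover} is a family of subsets of $[n]=\{1,\dots,n\}$, each of size at most $N$, whose union is $[n]$. A member is \emph{isolated} if it has size $N$ and meets no other member. The next count is similar to one in \cite{GXY}.

\begin{lemma}\label{lemIso}
A cover has $l+j$ members for some $j\ge0$, and at most $2(Nj+s)$ of them are not isolated.
\end{lemma}
\begin{proof}
At least $l$ members are needed to cover $[n]$. If coordinate $v$ lies in $e_v$ members, then
\begin{equation*}
Nj+s=\sum_{S}(N-|S|)+\sum_v(e_v-1).
\end{equation*}
The first sum bounds the number of members of size less than $N$. At most $\sum_{e_v\ge2}e_v\le2\sum_v(e_v-1)$ members meet another member.
\end{proof}

\begin{proposition}\label{propStab}
Let $\C\subseteq\F_2^n$ be any code with locality $r$ and distance at least $d$. Put $\rho=\lfloor(d-1)/2\rfloor$ and $\kappa=2^{-r}N^{-4}$. There is an integer $b\ge0$ such that
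\begin{equation*}
|\C|\le 2^{n-l-\kappa b}/B_{l-2s-b}(\rho).
\end{equation*}
\end{proposition}
\begin{proof}
For each $i$, fix $R_i\subseteq[n]\setminus\{i\}$ with $|R_i|\le r$ and a Boolean function $f_i$ such that $x_i=f_i(x_{R_i})$ on $\C$. Let $S_i=R_i\cup\{i\}$. Choose $i_1,i_2,\dots$ in turn, each outside the sets $S_{i_t}$ already chosen, until these sets form a cover. Say it has $l+j$ members.

Call an isolated member $S_i$ \emph{regular} if $f_i$ is the sum of its $r$ variables plus a constant, and \emph{irregular} otherwise. Let $a$ be the number of irregular members. In the irregular case, the graph of $f_i$ contains two words at distance one.

The \emph{neighbors} of an irregular member $S$ are the other isolated members that meet some $R_v$ with $v\in S$. There are at most $Nr$ of them. A regular member is \emph{free} if it is not a neighbor of any irregular member. By Lemma~\ref{lemIso}, the number $g$ of free members satisfies
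\begin{equation*}
g\ge l-2s-b,\qquad\text{where } b=2Nj+N^2a.
\end{equation*}

We count the restrictions of $\C$ to the coordinates outside the free members. Begin with the union $Y$ of the nonisolated members. Their chosen coordinates $i_t$ are determined, in order, by the remaining coordinates of $Y$. So each of these members contributes a factor $1/2$ to the trivial bound $2^{|Y|}$.

Now reveal the isolated members that are not free, one at a time. Each has at most $2^r$ possible values. Suppose an irregular member $S$ comes after all its neighbors. Each coordinate of $S$ is then determined by the rest of $S$ and the values already revealed. The possible values on $S$ therefore have mutual distance at least two, so they do not fill the graph of its repair function. There are at most $2^r-1$ of them. In a random order, $S$ comes after its neighbors with probability at least $1/(Nr+1)\ge N^{-2}$. Hence some order does this for at least $a/N^2$ irregular members.

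Finally, the codewords with a given restriction form a code of distance at least $d$ in a coset of the product of $g$ even-weight codes. By sphere packing in that coset, there are at most $2^{rg}/B_g(\rho)$ of them. Altogether,
\begin{equation*}
|\C|\le 2^{n-l-j}(1-2^{-r})^{a/N^2}/B_g(\rho).
\end{equation*}
The claim follows, since $1-2^{-r}\le2^{-2^{-r}}$ and $j+2^{-r}a/N^2\ge\kappa b$.
\end{proof}

\subsection{Bound for Unrestricted LRCs}
\begin{theorem}\label{thmAll}
There is $c_r>0$ with the following property. If $1\le d\le c_rn$, then every binary code $\C$ of length $n$, locality $r$ and distance at least $d$ satisfies
\begin{equation*}
|\C|\le 2^{n-l}/B_{l-2s}\bigl(\lfloor(d-1)/2\rfloor\bigr).
\end{equation*}
In particular, \eqref{eqA} holds with $k=\log|\C|$ whenever $N\mid n$.
\end{theorem}
\begin{proof}
Put $l'=l-2s$. For small $c_r$ the length is large, so $l'\ge n/(2N)$. By Proposition~\ref{propStab}, it suffices to show that $B_{l'}(\rho)\le2^{\kappa b}B_{l'-b}(\rho)$ for all $b\ge0$.

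If $b>l'/2$, then $B_{l'}(\rho)\le2^{nh(c_r)}\le2^{\kappa b}$ for small $c_r$, where $h$ is the binary entropy function.

Suppose $b\le l'/2$. A word counted by $B_j(\rho)$ is nonzero on at most $\rho/2$ groups. By symmetry, the fraction of these words that are nonzero on the last group is at most $\rho/(2j)$. Thus $B_{j-1}(\rho)\ge(1-\rho/l')B_j(\rho)$ for $j\ge l'/2$. For small $c_r$ we have $1-\rho/l'\ge2^{-\kappa}$. Apply this inequality $b$ times.
\end{proof}

\section{Sharp Upper Bound for Binary Linear LRCs}
From now on $d\in\{5,6\}$. Define
\begin{equation*}
\sigma=\begin{cases}2s,&d=5,\\ \lfloor3s/2\rfloor,&d=6,\end{cases}
\qquad V=1+lK-r\sigma .
\end{equation*}

\begin{definition}\label{defExc}
An integer $m$ is \emph{exceptional} for $(n,r,d)$ if
\begin{itemize}
\item[(a)] $s=0$, $r$ is even, and $2^m-V\in\{1,2\}$; or
\item[(b)] $r=2$, $d=6$, $s=1$, and $2^m=V$.
\end{itemize}
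Let $m^*$ be the least nonexceptional $m$ with $2^m\ge V$.
\end{definition}

Case (a) says that $N\mid n$, $r$ is even, and $rn/2$ is $2^m-2$ or $2^m-3$. Case (b) says that $r=2$, $d=6$, and $n=2^m$ with $m$ odd. For large $n$, we have $m^*=\lceil\log V\rceil+1$ at these lengths and $m^*=\lceil\log V\rceil$ at all others. In particular,
\begin{equation}\label{eqm}
2^{m^*-1}\le V+2\le lK+3.
\end{equation}

\begin{theorem}\label{thmUp}
For large $n$, a binary linear code of length $n$, locality $r$ and distance at least $d$ has $k\le n-l-m^*$.
\end{theorem}
\begin{proof}
Following \cite{WZL}, take an inclusion-minimal set of dual codewords of weight at most $N$ whose supports cover $[n]$. Say there are $l+j$ of these checks. Call a coordinate \emph{private} if it lies in one support, and \emph{shared} otherwise. Every check has a private coordinate, so the checks are independent.

Let $\mathcal V\supseteq\C$ be their common null space, and call the image of a word in $\mathcal V/\C$ its syndrome. Two private coordinates of one check form a weight-two word of $\mathcal V$. All these words have distinct nonzero syndromes, because $d\ge5$.

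\emph{Case 1: $j\ge1$.} By Lemma~\ref{lemIso},
\begin{equation}\label{eqj}
2^{n-l-k}\ge2^j\max\{1,\,K(l-2Nj-2r)\}>lK+3 .
\end{equation}
For the last inequality, use the second term of the maximum if $j\le l/(8N)$ and the first term otherwise. Now \eqref{eqm} gives $n-l-k\ge m^*$.

\emph{Case 2: $j=0$.} Put $m=n-l-k$. Let the $i$th check have $N-a_i$ private coordinates, and let $z$ be the number of shared coordinates. Then $\sum_i a_i=s+z$. Counting incidences gives $z\le s$, and $z\le\lfloor s/2\rfloor$ if every shared coordinate lies in at least three supports. The zero word and the weight-two words above supply
\begin{equation}\label{eqCount}
1+\sum_i\binom{N-a_i}2=1+lK-r(s+z)+\sum_i\binom{a_i}2
\end{equation}
syndromes. This proves $2^m\ge V$, unless $d=6$ and some coordinate lies in exactly two supports, say the first two.

In that event, this coordinate and one private coordinate from each of the two checks form a weight-three word of $\mathcal V$. There are $(N-a_1)(N-a_2)$ such words. They are within distance four of each other, and within distance five of the words already counted, so all their syndromes are new. With $w=a_1+a_2-2$,
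\begin{align*}
&\binom{a_1}2+\binom{a_2}2+(N-a_1)(N-a_2)\\
&\qquad=\frac{r^2+(r-w)^2+w}{2}\ge\frac{r^2+r}2\ge r\Bigl\lceil\frac s2\Bigr\rceil .
\end{align*}
Since $z\le s$, we again get $2^m\ge1+lK-2rs+r\lceil s/2\rceil=V$.

It remains to exclude exceptional $m$. The nonzero vectors of $\F_2^m$ sum to zero. When $r$ is even, the weight-two words inside a group of size $N$ also sum to zero.

In case (a) all groups are isolated. The one or two unused nonzero syndromes would then sum to zero, which is impossible.

In case (b) we have $z\le1$. If $z=1$, the count above gives $2^m\ge1+3l-4+4>V$. If $z=0$, one group has size two and the others are isolated. Every nonzero syndrome is then used, so the syndrome of the short group must be zero, a contradiction.

Hence $m\ge m^*$.
\end{proof}

\section{Decomposing the Syndrome Space}
All vector spaces in this section are binary. An \emph{$h$-block} is a tuple $P=(p_1,\dots,p_h)$ of vectors whose sums $p_i+p_j$, $i<j$, are nonzero and distinct. Its \emph{difference set} $\Delta(P)$ consists of these sums. An $N$-block is simply called a block. A set is \emph{decomposable} if it is a disjoint union of difference sets of blocks.

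A multiset $X$ of nonzero vectors is \emph{admissible} if $K$ divides $|X|$ and, when $r$ is even, the elements of $X$ sum to zero. Every decomposable set is admissible, because the elements of $\Delta(P)$ sum to $r\sum_ip_i$.

\begin{theorem}\label{thmDec}
Let $r\ge3$ and $c\ge0$. If $m$ is large in terms of $r$ and $c$, then every admissible set $X\subseteq\F_2^m\setminus\{0\}$ with $|X|\ge2^m-1-c$ is decomposable.
\end{theorem}

The case $X=\F_2^m\setminus\{0\}$, which requires $K\mid2^m-1$, follows from Wilson's theorem on difference families \cite{Wilson}. We use his cyclotomic method, in the form of Buratti's strong difference families \cite{Buratti}, to decompose everything outside a subspace of bounded dimension. The vectors inside that subspace are then absorbed by exchanges modeled on those of Keevash \cite{Keevash}. We assume $r\ge3$ for the rest of the section.

\subsection{Absorbing a Bounded Set}
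The first lemma is the usual inflation by a difference matrix.

\begin{lemma}\label{lemInf}
Let $P$ be a block in $V_0$, let $|W|\ge N$, and let $\beta\in W^N$. In $V_0\oplus W$, the set $\Delta(P)+W$ has a decomposition that includes the block $P+\beta=(p_i+\beta_i)_i$.
\end{lemma}
\begin{proof}
Identify $W$ with a finite field and choose distinct $\alpha_1,\dots,\alpha_N\in W$. Take the blocks $(p_i+\beta_i+\alpha_iw)_i$ for $w\in W$. For each $i<j$, their $(i,j)$ sums run exactly once through $p_i+p_j+W$.
\end{proof}

\begin{lemma}\label{lemInt}
Every admissible multiset in a space $U$ is an integer combination of difference sets of blocks in some finite space containing $U$.
\end{lemma}
\begin{proof}
Work in an infinite-dimensional space containing $U$. Let $\Gamma$ be the abelian group with a generator $[x]$ for each nonzero vector, and a relation $\sum_{x\in\Delta(P)}[x]=0$ for each block $P$. We must show that $\sum_{x\in X}[x]=0$ for admissible $X$.

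Let $h\ne0$ and $a,b\notin\{0,h\}$. Choose $z=(z_3,\dots,z_N)$ linearly independent modulo the span of $a,b,h$. Add the relations of $(h,a,z)$ and $(0,b,z)$, and subtract those of $(0,a,z)$ and $(h,b,z)$. This gives
\begin{equation*}
[a+h]-[a]=[b+h]-[b].
\end{equation*}
Call this common value $f(h)$, and set $f(0)=0$. Taking $a$ outside the span of $h,h'$ shows that $f(h+h')=f(h)+f(h')$. In particular, $2f=0$. Comparing the blocks $(0,z_2,\dots,z_N)$ and $(h,z_2,\dots,z_N)$, with the $z_i$ independent modulo $h$, gives $rf=0$. So $f=0$ if $r$ is odd.

For distinct nonzero $a,b$ we have $[b]-[a]=f(a+b)=f(b)-f(a)$. Thus $[x]=g+f(x)$ for a fixed $g\in\Gamma$. The relation of any block now reads $Kg+rf(\sum_ip_i)=0$, so $Kg=0$. Therefore
\begin{equation*}
\sum_{x\in X}[x]=|X|g+f\Bigl(\sum_{x\in X}x\Bigr)=0.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemAbs}
Let $X\subseteq U\setminus\{0\}$ be an admissible set. There are a finite space $U\oplus W$ and a subset $Y$ of it, disjoint from $U$, such that both $Y$ and $X\cup Y$ are decomposable.
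\end{lemma}
\begin{proof}
By Lemma~\ref{lemInt}, $X=M^+-M^-$, where each $M^\pm$ is a multiset sum of difference sets of blocks in a space $U_0\supseteq U$. We describe a step that keeps this identity and has three effects. It removes one occurrence of a given vector $x$ from each of $M^+$ and $M^-$. It preserves the multiplicities of all other vectors of the current space $V_0$. It introduces vectors outside $V_0$, each with multiplicity at most one on each side.

Suppose $x$ occurs in $M^-$, and hence also in $M^+$. After reordering and translating, it occurs in blocks
\begin{equation*}
Q=(0,x,q_3,\dots,q_N),\quad Q'=(0,x,q_3',\dots,q_N')
\end{equation*}
on the positive and negative sides respectively. Adjoin new spaces $W_1,W_2$ with bases $\beta_3,\dots,\beta_N$ and $\beta_3',\dots,\beta_N'$. Put $\beta_i=\beta_i'=0$ for $i=1,2$, and let
\begin{equation*}
R=Q+\beta,\qquad R'=Q'+\beta'.
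\end{equation*}
Let $W_3$ be spanned by the entries of $R+R'$. Each $W_i$ has $2^{N-2}\ge N$ elements. Also, $W_3$ meets both $V_0\oplus W_1$ and $V_0\oplus W_2$ only in zero. Define
\begin{gather*}
A=\Delta(Q)+W_1,\qquad A'=\Delta(Q')+W_2,\\
B=\Delta(R)+W_3=\Delta(R')+W_3 .
\end{gather*}
By Lemma~\ref{lemInf}, all six sets in the multiset sums
\begin{align*}
D^+&=(A\setminus\Delta(R))+(A'\setminus\Delta(Q'))+(B\setminus\Delta(R')),\\
D^-&=(A\setminus\Delta(Q))+(A'\setminus\Delta(R'))+(B\setminus\Delta(R))
\end{align*}
are decomposable. Moreover, $D^+-D^-=\Delta(Q)-\Delta(Q')$. Replace $Q$ by the blocks of $D^+$, and $Q'$ by those of $D^-$.

To check the multiplicities, observe that
\begin{gather*}
B\cap(V_0\oplus W_1)=\Delta(R),\quad B\cap(V_0\oplus W_2)=\Delta(R'),\\
\Delta(R)\cap V_0=\Delta(R')\cap V_0=\{x\},\quad A\cap A'\subseteq V_0 .
\end{gather*}
Inside $V_0$, the multisets $D^+$ and $D^-$ are therefore $\Delta(Q)\setminus\{x\}$ and $\Delta(Q')\setminus\{x\}$. Outside $V_0$, a vector lies in two of $A,A',B$ only if it lies in $\Delta(R)$ or $\Delta(R')$, and these are removed once on each side. This establishes the step.

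Apply the step until $M^-$ contains no vector of $U_0$. Then $Y=M^-$ has no repeated element and is disjoint from $U$, and $M^+=X\cup Y$.
\end{proof}

\subsection{Decomposing the Remaining Vectors}
\begin{lemma}\label{lemCyc}
Let $\dim U\ge2$, and let $X\subseteq U\setminus\{0\}$ be an admissible set. Let $T$ be large in terms of $r,U,X$, with $K\mid T|U|$. If $F$ is a field of characteristic two, large in terms of $r$ and $T$, with $T\mid|F|-1$, then $X\cup(U\times F^*)$ is decomposable in $U\oplus F$.
\end{lemma}
\begin{proof}
Let $H$ be the subgroup of index $T$ in $F^*$. It acts linearly on $U\oplus F$ by multiplying the second component. The action on $U\times F^*$ is free, and its orbits are the sets $\{u\}\times cH$.

\emph{Step 1: placing the absorber.} Take $Y\subseteq U\oplus W$ from Lemma~\ref{lemAbs}, and let $\mathcal B$ be a decomposition of $Y$. Choose a linear map $\psi:W\to F$ uniformly at random. For $(u,w)\in Y$, the probability that $\psi(w)=0$ is $1/|F|$. If $(u,w)$ and $(u,w')$ are distinct elements of $Y$, then $\psi(w)$ and $\psi(w')$ are independent and uniform. They lie in the same coset of $H$ with probability less than $1/T$.

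For large $T$, some $\psi$ therefore sends the elements of $Y$ to distinct orbits in $U\times F^*$. The map $\mathrm{id}\oplus\psi$ is injective and nonzero on $X\cup Y$, so it preserves both decompositions. We identify $Y$ and $\mathcal B$ with their images.

\emph{Step 2: covering $U$ uniformly.} For an arbitrary tuple $P\in U^N$, regard $\Delta(P)$ as a multiset. Let $t\ge0$ satisfy $K\mid t|U|$, and let $e$ be a vector outside $U$. Then $t$ copies of $U+e$ form an admissible multiset. Apply Lemma~\ref{lemInt} and project onto $U$, sending $e$ to zero. This expresses $t$ copies of $U$ as an integer combination of the multisets $\Delta(P)$, $P\in U^N$.

The sum of all these multisets is $E=K|U|^{N-1}$ copies of $U$. Use the combination for $t=T\bmod E$, and add $\lfloor T/E\rfloor$ to every coefficient. There are only finitely many values of $t$, so for large $T$ every coefficient is at least $|\mathcal B|$. Subtract the projections of the blocks of $\mathcal B$. We obtain a list $\mathcal L$ of tuples in $U^N$ such that each $u\in U$ occurs exactly $T$ times in total among the sums of $\mathcal L$ and the first components of $Y$.

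\emph{Step 3: lifting.} For each $u$, assign the cosets of $H$ not used by $Y$ above $u$ bijectively to the occurrences of $u$ in $\mathcal L$. For each $(u_1,\dots,u_N)\in\mathcal L$, choose $f_1,\dots,f_N\in F$ so that every $f_i+f_j$ lies in the coset assigned to the occurrence $u_i+u_j$. Appendix~\ref{appA} shows that this is possible.

The blocks $((u_i,f_i))_i$, together with $\mathcal B$, have exactly one difference in each orbit. Their images under $H$ thus decompose $U\times F^*$, and this decomposition includes $\mathcal B$. Replace $\mathcal B$ by the decomposition of $X\cup Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDec}]
Let $\nu$ be the order of $2$ modulo the odd part of $K$. Fix an integer $u_0\ge\max\{2,c,\log K\}$, and choose $u\in[u_0,u_0+\nu)$ with $u\equiv m\pmod\nu$. Let $U$ be a subspace of dimension $u$ containing all vectors outside $X$. The complement of $U$ has $2^u(2^{m-u}-1)$ elements, a multiple of $K$, and they sum to zero. Hence $X_0=X\cap U$ is admissible.

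Up to isomorphism there are finitely many pairs $(U,X_0)$. Fix $a$ so that $T_1=2^{a\nu}-1$ and $T_2=2^{(a+1)\nu}-1$ are large enough for Lemma~\ref{lemCyc}, for all these pairs and for all pairs $(U,\emptyset)$. Note that $K\mid T_i|U|$.

Since $\gcd(a,a+1)=1$, for large $m$ we can write $m-u=m_1+m_2$ with $a\nu\mid m_1$, $(a+1)\nu\mid m_2$, and both summands as large as we need. Identify $\F_2^m$ with $U\oplus F'\oplus F''$, where $|F'|=2^{m_1}$ and $|F''|=2^{m_2}$. Lemma~\ref{lemCyc} decomposes $X_0\cup(U\times F'^*)$ and $U\times F''^*$. Applying Lemma~\ref{lemInf} to each block of the latter decomposes $(U\times F''^*)+F'$. This set and $X_0\cup(U\times F'^*)$ partition $X$.
\end{proof}

\section{Construction Attaining the Upper Bound}
The code will have $l-\sigma$ checks with $N$ private coordinates and $\sigma$ checks with $r$ private coordinates. We first choose their global parity-check columns.

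\begin{lemma}\label{lemCols}
Let $r\ge2$, let $n$ be large, and let $m$ be nonexceptional with $2^m\ge V$. Then $\F_2^m$ contains $l-\sigma$ blocks and $\sigma$ $r$-blocks whose difference sets are pairwise disjoint.
\end{lemma}
\begin{proof}
The difference sets must contain $(l-\sigma)K+\sigma\binom r2=V-1$ vectors in total.

Suppose first that $r=2$. The difference set of a block is a two-dimensional subspace without zero, and that of an $r$-block is a single vector. The largest number of two-dimensional subspaces meeting pairwise in zero is $(2^m-1)/3$ for even $m$ and $(2^m-5)/3$ for odd $m\ge3$ \cite{Beu}. So the lemma can fail only if $m$ is odd and $3(l-\sigma)=2^m-2$. Then $2^m-V=1-\sigma$, and $m$ is exceptional.

Now let $r\ge3$. Let $\lambda$ be the least nonnegative residue of $2^m-V$ modulo $K$. If $s=0$, $r$ is even and $\lambda\in\{1,2\}$, increase $\lambda$ by $K$. Since $m$ is nonexceptional, $\lambda\le2^m-V$.

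In a space of dimension $\sigma(r-1)+\lambda$, form $\sigma$ $r$-blocks, each consisting of zero and its own $r-1$ basis vectors. Let $\Lambda$ consist of their differences and the remaining $\lambda$ basis vectors.

If $r$ is even and $\Lambda\ne\emptyset$, the elements of $\Lambda$ sum to the all-one vector $\theta$, and we pass to the quotient by $\theta$. The elements of $\Lambda$ stay distinct and nonzero, because $\theta$ is not a sum of one or two of them:
\begin{itemize}
\item If $\sigma=0$, the elements have weight one and $\theta$ has weight $\lambda\ge3$.
\item If $\sigma\ge1$, the elements have weight at most two, and $\theta$ has weight at least five unless $r=4$, $\sigma=1$ and $\lambda\le1$.
\item In that last case $V$ is odd and $K=10$, so $\lambda=1$. Then $\theta$ has weight four, while a sum of at most two elements that involves the extra basis vector has weight at most three.
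\end{itemize}

Embed the resulting space in $\F_2^m$. The set $X=\F_2^m\setminus(\Lambda\cup\{0\})$ has size $(l-\sigma)K+(2^m-V-\lambda)$ and is admissible. Since $|\Lambda|$ is bounded in terms of $r$, Theorem~\ref{thmDec} decomposes $X$ into at least $l-\sigma$ difference sets.
\end{proof}

\begin{construction}\label{cons}
Take the $l$ tuples from Lemma~\ref{lemCols}. For each tuple, introduce one local parity check and one private coordinate for each entry. The entry is the column of that coordinate in $m$ further, global, parity checks. Now add shared coordinates to the $\sigma$ checks that come from $r$-blocks.
\begin{itemize}
\item If $d=5$, divide these checks into $s$ pairs.
\item If $d=6$, divide them into $\lfloor s/2\rfloor$ triples, leaving one check over when $s$ is odd.
\end{itemize}
Give each pair or triple one new coordinate, lying in all its checks. Choose the global column of this coordinate so that it is not a sum of one entry from each of the corresponding $r$-blocks. This excludes at most $r^3<2^m$ vectors.
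\end{construction}

\begin{example}
Let $r=2$, $d=6$ and $n=2^m+3$, with $m\ge4$ even. Then $s=2$, $\sigma=3$ and $V=2^m$. Partition $\F_2^m\setminus\{0\}$ into triples $\{a,b,a+b\}$. Use one triple for the $r$-blocks $(0,a)$, $(0,b)$, $(0,a+b)$, and use each other triple as a block. The shared coordinate gets any column outside the span of $a,b$. For $m=4$ this gives a code of length $19$, dimension $8$, distance at least $6$ and locality $2$.

For large $m$, no linear code with disjoint repair groups reaches this dimension $n-l-m$. With $l$ disjoint groups, \eqref{eqCount} requires at least $2^m+2$ syndromes. With more groups, \eqref{eqj} applies. Thus overlap is necessary for optimality.
\end{example}

\begin{theorem}\label{thmMain}
For every $r\ge2$ there is $n_0(r)$ such that, for all $n\ge n_0(r)$ and $d\in\{5,6\}$, the largest dimension of a binary linear code of length $n$, locality $r$ and distance at least $d$ is exactly
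\begin{equation*}
n-l-m^*.
\end{equation*}
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thmUp}. Apply Construction~\ref{cons} with $m=m^*$. The length is $lN-s=n$, and the dimension is at least $n-l-m^*$. Every coordinate lies in a check of weight at most $N$, so the locality is $r$.

Consider a nonzero word of weight less than $d$ that satisfies the local checks. Suppose it vanishes on all shared coordinates. Then it has even weight on the private coordinates of each check, so it consists of one or two pairs. Its global syndrome is a difference, or a sum of two distinct differences, and is nonzero.

Otherwise the word has odd weight on the private coordinates of every check through a shared coordinate in its support. Two shared coordinates would force weight at least $6$ when $d=5$, and at least $8$ when $d=6$. One shared coordinate forces weight $d-2$ or at least $d$. A word of weight $d-2$ consists of that coordinate and one private coordinate from each of its checks. Its syndrome is nonzero by the choice of the shared column.
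\end{proof}

When $N\mid n$ we have $V=1+rn/2$. So the integer part of \eqref{eqB} is attained for every $r$ and every large such $n$, apart from case (a) of Definition~\ref{defExc}. If $rn/2=2^m-1$, Theorem~\ref{thmAll} shows that these codes are also optimal among nonlinear codes.

\subsection{Unrestricted Codes}
Nonlinear codes recover the rounding loss in \eqref{eqMain}. The argument follows the idea of Kabatyanskii and Panchenko \cite{KP} for ordinary single-error-correcting codes.

\begin{theorem}\label{thmNon}
Fix $r\ge2$ and $d\in\{5,6\}$. As $n\to\infty$, the largest size of a binary code of length $n$, locality $r$ and distance at least $d$ is
\begin{equation*}
(1+o(1))\,\frac{2^{\,n-l+1}}{rn}.
\end{equation*}
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thmAll}, since $B_{l-2s}(2)\sim lK\sim rn/2$.

For the lower bound, put $m=\lceil(\log n)^{1/3}\rceil$ and $l_1=\lfloor(2^m-4)/K\rfloor$. Construction~\ref{cons}, at length $Nl_1$, gives a linear map $\phi$ from a product of $l_1$ even-weight codes to $\F_2^m$ whose kernel has distance at least six. Let
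\begin{equation*}
i=\Bigl\lfloor\frac{\log(l/l_1)}m\Bigr\rfloor\sim m^2,\qquad x=(l/l_1)^{1/i}.
\end{equation*}
Then $2^m\le x\le(1+o(1))2^m$. The prime number theorem with its classical error term gives a prime $p\in[x,(1+m^{-3})x]$. Consequently,
\begin{equation*}
p^i\ge l/l_1,\qquad p^{i+1}\sim2^ml/l_1\sim lK .
\end{equation*}

Divide $[n]$ into $l-1$ groups of size $N$ and one of size $N-s$. There are $2^{n-l}$ words of even weight on every group. Pad each with zeros and cut it into $\lceil l/l_1\rceil\le p^i$ segments of $l_1$ groups. Apply $\phi$ to each segment, and embed $\F_2^m$ injectively in $\F_p$. Color the word by the syndrome of the resulting vector in a shortened $p$-ary Hamming code with $i+1$ parity checks.

Take two distinct words of the same color. If their $\phi$-values agree on all segments, their distance is at least six. Otherwise they differ on at least three segments, each contributing at least two. The largest color class therefore has distance at least six, locality $r$, and size at least $2^{n-l}/p^{i+1}$.
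\end{proof}

\section{Conclusions}
For every locality and all large lengths, we have found the exact optimal dimension of binary linear LRCs of distance five and six, and the asymptotic optimal size of unrestricted ones. We have also removed linearity and disjointness from the sphere-packing bound for distances up to $c_rn$.

These results have limits. Our proof gives a very large threshold $n_0(r)$ and a small constant $c_r$, and we have not tried to optimize either. For $d\ge7$ we prove only an upper bound. Constructions in that range are closely tied to the redundancy of nonbinary codes of fixed distance, which is still unknown in general \cite{Yek}.

\appendices
\section{Prescribing Cyclotomic Classes}\label{appA}
Let $T>1$ divide $q-1$, where $q=|F|$ is even, and let $H\le F^*$ have index $T$. Suppose $f_1,\dots,f_j\in F$ are distinct, with $j<N$, and $c_1,\dots,c_j\in F^*$. We need $x$ such that $x+f_i\in c_iH$ for all $i$.

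Let $\chi$ be a multiplicative character of order $T$. The number of such $x$ is
\begin{equation*}
T^{-j}\sum_{0\le e_1,\dots,e_j<T}\ \sum_{x\notin\{f_1,\dots,f_j\}}\ \prod_{i=1}^j\chi\Bigl(\frac{x+f_i}{c_i}\Bigr)^{e_i}.
\end{equation*}
Weil's bound \cite[Theorem 5.41]{LN} states that $|\sum_{x\in F}\chi(g(x))|\le(t-1)\sqrt q$ if $g$ is monic, has $t\ge1$ distinct roots, and is not a $T$th power. Hence every inner sum with some $e_i\ne0$ has absolute value at most $j\sqrt q+j$. The count is at least $(q-j)T^{-j}-j\sqrt q-j$, which is positive for large $q$. Any such $x$ differs from all the $f_i$, so the elements required in Lemma~\ref{lemCyc} can be chosen one at a time.

\end{document}
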